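\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Invertible harmonic mappings]{Invertible harmonic mappings,\\ by the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alessandrini and Nesi, which characterizes harmonic diffeomorphisms of the disk by the sign of the Jacobian on the boundary. It applies the argument principle twice and the maximum principle once. The same method allows the Jacobian to vanish on the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We identify $\mathbb R^2$ with $\mathbb C$ and write $B$ for the open unit disk. Let $\Phi:\partial B\to\mathbb C$ be continuous and one--to--one, and let $D$ be the bounded domain enclosed by the Jordan curve $\gamma=\Phi(\partial B)$. We denote by $U\in C^2(B;\mathbb C)\cap C(\overline B;\mathbb C)$ the harmonic extension of $\Phi$, so that
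\begin{equation}\label{dirichlet}
\Delta U=0\quad\text{in } B,\qquad U=\Phi\quad\text{on }\partial B.
\end{equation}
One wishes to tell from the boundary alone whether $U$ is invertible.

H.~Kneser \cite{kneser}, answering a question of Rad\'o \cite{rado}, showed that $U$ is a homeomorphism of $\overline B$ onto $\overline D$ whenever $D$ is convex. Choquet \cite{choquet} found another proof, and showed that for each non--convex $D$ the conclusion fails for some $\Phi$. For targets of arbitrary shape there is the following criterion \cite[Theorem 1.3]{an09}, which is the subject of this note.

\begin{theorem}[Alessandrini and Nesi]\label{main.th}
Suppose that $\Phi$ is an orientation preserving $C^1$ diffeomorphism of $\partial B$ onto $\gamma$, and that $U\in C^1(\overline B;\mathbb C)$. Then $U:\overline B\to\overline D$ is a diffeomorphism \emph{if and only if}
\begin{equation}\label{positive}
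\det DU>0\quad\text{at every point of }\partial B.
\end{equation}
\end{theorem}

A gap in the original proof was repaired in \cite{an17}. The extensions by Kalaj \cite{kalaj11,kalaj15} and by Kovalsky et al.\ \cite{kovalsky} take the results of \cite{an09} as an input. The shortest proof we know in the literature is obtained by specializing to the Laplacian the argument of \cite[\S 2]{an21}, which covers equations with variable coefficients. With $U=u+iv$, it has five stages.
\begin{enumerate}
\item The number $M$ of critical points of $u\cos\alpha+v\sin\alpha$ is shown to be independent of $\alpha$.
\item The conjugate function $\tilde u$ is introduced, and the curve $(u+i\tilde u)|_{\partial B}$ is shown to have turning number $M+1$.
\item This curve is deformed into $\Phi$ through regular curves.
\item The theorem of turning tangents gives $M=0$, whence $\det DU>0$ in $B$.
\item A monodromy theorem is quoted to obtain global invertibility.
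\end{enumerate}

Our proof works with the single holomorphic function $U_z$. Its starting point is that, on $\partial B$, condition \eqref{positive} can be written as
\[
\Big|\frac{\Phi_\theta}{iz}-U_z\Big|<|U_z|,
\]
where $\Phi_\theta$ is the derivative with respect to the polar angle. This is exactly the hypothesis of Rouch\'e's theorem. It compares $U_z$ directly with the tangent to $\gamma$ and, together with the maximum principle, it replaces stages (1)--(3). No conjugate function, auxiliary curve or family of projections is needed. Nor do we quote the two global theorems in (4) and (5), since what is required of them takes a paragraph each to prove.

\begin{remark}\label{credit}
The ingredients are classical; our contribution is the short route through them. The plan of using a boundary winding number to exclude interior degeneracy is due to Alessandrini and Nesi. Excluding the zeros of $U_z$ by a topological count, and then applying the maximum principle to $|U_{\bar z}|/|U_z|$, is the pattern used by Schoen and Yau \cite{sy} for harmonic maps between surfaces. Lemma \ref{chord} is one half of the theorem of turning tangents, and its proof is H.~Hopf's chord argument \cite{hopf}, written for a divided difference. Lemma \ref{count} is the standard degree argument, compare \cite{dhl,mo}.
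\end{remark}

With little more work, the method yields a criterion for \emph{homeomorphisms} in which the Jacobian may vanish on the boundary, and $U\in C^1(\overline B;\mathbb C)$ is not assumed.

\begin{theorem}\label{weak.th}
Suppose that $\Phi$ is an orientation preserving $C^1$ diffeomorphism of $\partial B$ onto $\gamma$. Then $U:\overline B\to\overline D$ is a homeomorphism \emph{if and only if}
\begin{equation}\label{nonnegative}
\liminf_{|z|\to1}\det DU(z)\ge0.
\end{equation}
In that case $\det DU>0$ in $B$.
\end{theorem}

\begin{remark}
If $U\in C^1(\overline B;\mathbb C)$, then \eqref{nonnegative} says that $\det DU\ge0$ on $\partial B$. Kalaj \cite{kalaj11,kalaj15} conjectured a criterion of this form for much rougher data. Theorem \ref{weak.th} confirms it under the regularity assumptions of Theorem \ref{main.th}. We make no claim about the general conjecture.
\end{remark}

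Section \ref{classical} lists the textbook facts that we use, and Section \ref{prelim} contains the two lemmas. Theorem \ref{main.th} is proved in Section \ref{proof}. Section \ref{variations}, which is not needed for that proof, treats Theorem \ref{weak.th} and the second criterion of \cite{an09}, for merely continuous $\Phi$.

\section{Classical foundations}\label{classical}

\begin{definition}
Let $F$ be continuous and nowhere zero on $\partial B$. Its \emph{winding number} $W(F)$ is the increment of a continuous argument of $F(e^{i\theta})$ over $0\le\theta\le2\pi$, divided by $2\pi$.
\end{definition}

The integer $W(F)$ is unchanged by continuous deformations through nowhere zero functions. Moreover, we have Rouch\'e's rule
\begin{equation}\label{rouche}
W(F)=W(G)\qquad\text{if}\quad\operatorname{Re}(F/G)>0\ \text{ on }\partial B,
\end{equation}
because $F/G$ then has a single--valued argument. In particular, \eqref{rouche} applies when $|F-G|<|G|$ on $\partial B$.

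\begin{theorem}[Argument principle]\label{arg.th}
Let $F\in C(\overline B;\mathbb C)\cap C^1(B;\mathbb C)$ have no zeros on $\partial B$.

\noindent
{\rm a)} If $F$ is holomorphic in $B$, then $W(F)$ is the number of its zeros, counted with multiplicity.

\noindent
{\rm b)} If $\det DF\neq0$ at every zero of $F$, then the zeros are finite in number and
\[
W(F)=\sum_{F(z)=0}\operatorname{sign}\det DF(z).
\]
\end{theorem}

Both parts say that $W(F)$ is the sum of the winding numbers of $F$ along small circles around its zeros. Part b) is the formula for the degree at a regular value, see \cite[Chapter 1]{deimling}.

\begin{theorem}[Jordan]\label{jordan.th}
The set $\mathbb C\setminus\gamma$ has two components, $D$ and an unbounded one $E$, and $\partial D=\partial E=\gamma$. The function $w\mapsto W(\Phi-w)$ vanishes on $E$, and on $D$ it is constant, equal to $1$ or to $-1$.
\end{theorem}

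To say that $\Phi$ is orientation preserving means that this constant is $1$.

\section{Preliminary results}\label{prelim}

Neither of the two lemmas involves harmonicity or assumes an orientation.

\begin{lemma}\label{chord}
Let $\Phi\in C^1(\partial B;\mathbb C)$ be one--to--one, with $\Phi_\theta\ne0$ everywhere, and set $T(z)=\Phi_\theta(z)/(iz)$. Then $W(T)\le0$.
\end{lemma}

\begin{proof}
For $s,t\in\mathbb R$ consider the divided difference
\[
S(s,t)=\frac{\Phi(e^{is})-\Phi(e^{it})}{e^{is}-e^{it}},
\]
with the value $T(e^{it})$ when $e^{is}=e^{it}$. By the hypotheses, $S$ is continuous and nowhere zero, so it has a continuous argument $A$ on $\mathbb R^2$. Since $S$ is symmetric and $2\pi$--periodic in each variable, adding $2\pi$ to either variable adds to $A$ one and the same constant $2\pi k$. Moving along the diagonal $s=t$, we find $W(T)=2k$.

Now fix $t$ so as to minimize $\operatorname{Re}\Phi(e^{it})$, and let $s$ run through $(t,t+2\pi)$. The numerator of $S$ is nonzero and stays in the closed right half--plane, so its argument increases by at most $\pi$. The denominator is $2i\sin\frac{s-t}{2}\,e^{i(s+t)/2}$, so its argument increases by exactly $\pi$. Therefore $2\pi k\le\pi-\pi=0$.
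\end{proof}

\begin{lemma}\label{count}
Let $U\in C(\overline B;\mathbb C)\cap C^1(B;\mathbb C)$ be equal to $\Phi$ on $\partial B$. If $\det DU>0$ in $B$, then $U$ is a homeomorphism of $\overline B$ onto $\overline D$.
\end{lemma}

\begin{proof}
By Theorem \ref{arg.th}~b), a point $w\notin\gamma$ has exactly $W(\Phi-w)$ preimages. This number cannot be negative, so by Theorem \ref{jordan.th} each point of $D$ has one preimage and the points of $E$ have none. The set $U(B)$ is open, by the inverse function theorem. As it misses $E$, it also misses $\partial E=\gamma$. Thus $U$ maps $B$ bijectively onto $D$, and $\partial B$ bijectively onto $\gamma$. A continuous bijection of the compact set $\overline B$ onto $\overline D$ is a homeomorphism.
\end{proof}

\section{Proof of the main Theorem}\label{proof}

Since $U_{z\bar z}=0$, the functions $a=U_z$ and $b=\overline{U_{\bar z}}$ are holomorphic in $B$. In terms of them,
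\begin{equation}\label{identities}
\det DU=|a|^2-|b|^2,\qquad \frac{U_\theta}{iz}=a-\frac{\bar z}{z}\,\bar b\quad(z\ne0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main.th}]
Here $a$ and $b$ are continuous on $\overline B$, and \eqref{identities} holds up to the boundary. Assume \eqref{positive}. Then
\[
|T-a|=|b|<|a|\quad\text{on }\partial B,
\]
so $W(a)=W(T)\le0$ by \eqref{rouche} and Lemma \ref{chord}. By Theorem \ref{arg.th}~a), $a$ has no zeros in $\overline B$. Hence $b/a$ is holomorphic in $B$ and continuous on $\overline B$, and the maximum principle extends the inequality $|b/a|<1$ from $\partial B$ to $\overline B$. This means that $\det DU>0$ on $\overline B$. By Lemma \ref{count}, $U$ is a homeomorphism onto $\overline D$, and by the inverse function theorem it is a diffeomorphism.

Conversely, if $U$ is a diffeomorphism, then $\det DU$ is nonzero and of constant sign on $\overline B$. Theorem \ref{arg.th}~b), applied to $U-U(0)$, shows that this sign is $W(\Phi-U(0))=1$.
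\end{proof}

\section{Variations upon Theorem \ref{main.th}}\label{variations}

We first weaken the boundary inequality.

\begin{proof}[Proof of Theorem \ref{weak.th}]
Let $U$ be a homeomorphism. If $\det DU(z_0)<0$ at some $z_0\in B$, then Theorem \ref{arg.th}~b) gives $W(\Phi-U(z_0))=-1$, contrary to the orientation of $\Phi$. So \eqref{nonnegative} holds.

Now assume \eqref{nonnegative}. Differentiating the Poisson formula shows that $U_\theta$ is the Poisson integral of $\Phi_\theta$. Hence $U_\theta/(iz)$ is a continuous extension of $T$ to $\overline B\setminus\{0\}$, which we still call $T$. Choose $c>0$ and $\rho\in(0,1)$ such that
\[
|T|\ge c\quad\text{and}\quad\det DU\ge-c^2/2\qquad\text{for }\rho\le|z|<1.
\]
By \eqref{identities} we have $\det DU=|a|^2-|T-a|^2=2\operatorname{Re}(a\overline T)-|T|^2$. Therefore
\begin{equation}\label{realpart}
2\operatorname{Re}\frac aT=1+\frac{\det DU}{|T|^2}\ge\frac12\qquad\text{for }\rho\le|z|<1.
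\end{equation}
For $\rho\le r<1$, rule \eqref{rouche}, invariance under deformation and Lemma \ref{chord} give
\[
W(a(r\,\cdot))=W(T(r\,\cdot))=W(T)\le0.
\]
Thus $a$ has no zeros in $B$, and $\omega=b/a$ is holomorphic there. By \eqref{realpart}, $|a|\ge c/4$ near $\partial B$. Since $1-|\omega|^2=|a|^{-2}\det DU$, condition \eqref{nonnegative} yields $\limsup_{|z|\to1}|\omega|\le1$.

By the maximum principle, either $|\omega|<1$ in $B$ or $\omega\equiv e^{2i\alpha}$ for some real $\alpha$. In the second case the real function $h=\operatorname{Im}(e^{i\alpha}U)$ satisfies $2ih_z=e^{i\alpha}a-e^{-i\alpha}b=0$, so it is constant. Then $\Phi$ would map the circle injectively into a line, which is impossible. Hence $\det DU>0$ in $B$, and Lemma \ref{count} applies.
\end{proof}

\begin{remark}
Equality in \eqref{nonnegative} does occur. Take $U=z-\bar z/2-\bar z^2/4$. It is one--to--one on $\overline B$, because
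\[
U(z)-U(\zeta)=(z-\zeta)-\tfrac14\,\overline{(z-\zeta)(2+z+\zeta)}
\]
and $|2+z+\zeta|<4$ for $z\neq\zeta$. On $\partial B$ the function $T=1+\bar z^2(1+\bar z)/2$ has no zeros, so $\Phi$ is a diffeomorphism. However, $\det DU=1-|1+z|^2/4$ vanishes at $z=1$.
\end{remark}

Finally we recover \cite[Theorem 1.7]{an09}. As in that paper, the passage to continuous data rests on Lewy's theorem \cite{lewy}: a planar harmonic mapping which is one--to--one on an open set has nonvanishing Jacobian there.

\begin{theorem}[Alessandrini and Nesi]
Let $\Phi$ be continuous and one--to--one. Then $U:\overline B\to\overline D$ is a homeomorphism \emph{if and only if} each point of $\partial B$ has a neighborhood in $\overline B$ on which $U$ is one--to--one.
\end{theorem}

\begin{proof}
Only sufficiency needs an argument. We claim that $U$ is one--to--one on some annulus $\rho<|z|<1$. Otherwise there are $z_n\ne\zeta_n$ with $U(z_n)=U(\zeta_n)$ and $|z_n|,|\zeta_n|\to1$. Along a subsequence both converge, and the limits coincide because $\Phi$ is one--to--one. This contradicts the hypothesis at the limit point.

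By Lewy's theorem, $\det DU$ is nonzero and of constant sign on the annulus. Replacing $U$ by $\overline U$ if necessary, we take it to be positive. The first half of the proof of Theorem \ref{main.th} does not use the orientation of the boundary values, so it applies to $U(r\,\cdot)$ for every $r\in(\rho,1)$. Hence $\det DU>0$ in $B$, and Lemma \ref{count} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an09} G. Alessandrini and V. Nesi, \emph{Invertible harmonic mappings, beyond Kneser}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 451--468; arXiv:0712.3840.

\bibitem{an17} G. Alessandrini and V. Nesi, \emph{Errata corrige. Invertible harmonic mappings, beyond Kneser}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 815--818.

\bibitem{an21} G. Alessandrini and V. Nesi, \emph{Globally diffeomorphic $\sigma$--harmonic mappings}, Ann. Mat. Pura Appl. \textbf{200} (2021), 1625--1635; arXiv:1906.00902.

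\bibitem{choquet} G. Choquet, \emph{Sur un type de transformation analytique g\'en\'eralisant la repr\'esentation conforme et d\'efinie au moyen de fonctions harmoniques}, Bull. Sci. Math. (2) \textbf{69} (1945), 156--165.

\bibitem{deimling} K. Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{dhl} P. Duren, W. Hengartner and R. S. Laugesen, \emph{The argument principle for harmonic functions}, Amer. Math. Monthly \textbf{103} (1996), 411--415.

\bibitem{hopf} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{kalaj11} D. Kalaj, \emph{Invertible harmonic mappings beyond the Kneser theorem and quasiconformal harmonic mappings}, Studia Math. \textbf{207} (2011), 117--136; arXiv:1003.2740.

\bibitem{kalaj15} D. Kalaj, \emph{Invertible harmonic mappings of unit disk onto Dini smooth Jordan domains}, arXiv:1503.01605.

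\bibitem{kneser} H. Kneser, \emph{L\"osung der Aufgabe 41}, Jahresber. Deutsch. Math.-Verein. \textbf{35} (1926), 123--124.

\bibitem{kovalsky} S. Z. Kovalsky, N. Aigerman, I. Daubechies, M. Kazhdan, J. Lu and S. Steinerberger, \emph{Non-convex planar harmonic maps}, arXiv:2001.01322.

\bibitem{lewy} H. Lewy, \emph{On the non-vanishing of the Jacobian in certain one-to-one mappings}, Bull. Amer. Math. Soc. \textbf{42} (1936), 689--692.

\bibitem{mo} G. H. Meisters and C. Olech, \emph{Locally one-to-one mappings and a classical theorem on schlicht functions}, Duke Math. J. \textbf{30} (1963), 63--80.

\bibitem{rado} T. Rad\'o, \emph{Aufgabe 41}, Jahresber. Deutsch. Math.-Verein. \textbf{35} (1926), 49.

\bibitem{sy} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. \textbf{44} (1978), 265--278.

\end{thebibliography}
\end{document}
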